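\documentclass[11pt]{article}
\usepackage[a4paper, margin = 2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage{sectsty}
\sectionfont{\centering}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hc}[1]{\overline{#1}^{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}

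\begin{document}

\title{\bf Horofunction compactifications of symmetric spaces under arbitrary invariant Finsler distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simply connected symmetric spaces of non-positive curvature with an arbitrary invariant Finsler metric. We prove that the exponential map always extends to a homeomorphism from the horofunction compactification of the normed tangent space onto that of the symmetric space, and that the extension preserves strata, Busemann points and parts. This answers a question of Lemmens. We also determine when the compactification is homeomorphic to the closed dual unit ball with strata corresponding to faces: this happens if and only if the faces of the dual ball of a flat form a closed set in the Hausdorff metric. In particular, this settles the duality question for finite dimensional normed spaces. The condition always holds in rank at most two. In every higher rank there is an invariant metric whose horofunction boundary contains a Hilbert cube.
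\end{abstract}

\section{Introduction}
Let $X$ be a simply connected Riemannian symmetric space of non-positive curvature. Thus $X=X'\times\R^m$, where $X'$ is of non-compact type and either factor may be a point. Write $X=G/K$, where $G=\mathrm{Isom}(X')^0\times\R^m$ and $K$ is the stabiliser of a basepoint $o$, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition. We identify $\fp$ with $T_oX$, so that the exponential map is the diffeomorphism
\[
\exp_o\colon v\in\fp\mapsto e^vo\in X.
\]
A $G$-invariant Finsler metric on $X$ amounts to a $K$-invariant norm $\|\cdot\|$ on $\fp$. Norms are not assumed to be smooth, strictly convex or polyhedral, and we allow $\|-v\|\neq\|v\|$. The Finsler distance $d(x,y)$ is the infimum of the lengths of piecewise $C^1$ paths from $x$ to $y$.

For example, every unitarily invariant norm on the Hermitian $n\times n$ matrices gives the distance $d(A,B)=\|\log A^{-1/2}BA^{-1/2}\|$ on the positive definite ones. For the operator norm this is the Thompson distance. When $X'$ is a point, $(X,d)$ is an arbitrary finite dimensional normed space.

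Lemmens \cite{Le} showed that $\exp_o$ extends to a homeomorphism between the horofunction compactifications $\hc{\fp}$ and $\hc{X}$ when $X$ is a symmetric cone with the Thompson distance, or a projective symmetric cone with the Hilbert distance. Chu, Cueto-Avellaneda and Lemmens \cite{CCL} proved the same for Hermitian symmetric spaces with the Carath\'eodory distance. At the end of \cite{Le} it is asked whether this holds for all symmetric spaces of non-compact type and all invariant Finsler metrics. We show that it does. By a \emph{stratum} of a horofunction compactification we mean an equivalence class of the relation $\sup|h-h'|<\infty$.

\begin{theorem}\label{main}
For every $G$-invariant Finsler metric on $X$, the exponential map extends to a $K$-equivariant homeomorphism $\exp_o\colon\hc{\fp}\to\hc{X}$. The extension maps strata onto strata, the set of Busemann points onto the set of Busemann points, and parts onto parts.
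\end{theorem}

For the proof we describe all horofunctions of $\fp$ and of $X$ in terms of those of a maximal abelian subspace $\fa\subseteq\fp$, see Theorem \ref{horofunctions}, and then show that the two descriptions have the same redundancies, see Proposition \ref{fibres}. The resulting formula for the extension is given in Definition \ref{extension}. The argument also yields the following statement. It was proved by Haettel, Schilling, Walsh and Wienhard \cite{HSWW} under the assumption that every horofunction of $\fa$ is a Busemann point.

\begin{corollary}\label{flat}
Restriction of functions to the flat $e^{\fa}o\cong\fa$ is a homeomorphism from the closure of the flat in $\hc{X}$ onto $\hc{\fa}$. The same holds for the closure of $\fa$ in $\hc{\fp}$.
\end{corollary}

A second problem raised in \cite{Le} is to decide when $\hc{X}$ is naturally homeomorphic to the closed unit ball $B^*$ of the dual of $(\fp,\|\cdot\|)$. For normed spaces the question goes back to Kapovich and Leeb \cite[Question 6.18]{KL}, and for general norms it is recorded as open in \cite{CCL}. We give a complete answer. Let $B^*_{\fa}$ be the dual unit ball of $(\fa,\|\cdot\|)$.

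\begin{theorem}\label{duality}
For a $G$-invariant Finsler metric on $X$ the following are equivalent.
\begin{enumerate}[(a)]
\item There is a homeomorphism from $\hc{X}$ onto $B^*$ that maps each stratum onto the relative interior of a face.
\item Every horofunction of $X$ is a Busemann point.
\item The set of faces of $B^*_{\fa}$ is closed in the Hausdorff metric.
\end{enumerate}
If they hold, then the strata in the boundary are the parts, and the homeomorphism can be taken to be $\Theta\circ\exp_o^{-1}$, where
\[
\Theta(g)=-\int_{\fp}g(x)\,x\,\mathrm{d}\gamma(x)
\]
and $\gamma$ is the standard Gaussian measure on $\fp$.
\end{theorem}

Condition (c) holds for every polyhedral Finsler metric. Without it the compactification need not even be finite dimensional.

\begin{theorem}\label{rank}
If $\dim\fa\leq2$, then the conditions of Theorem \ref{duality} hold for every invariant Finsler metric on $X$. If $\dim\fa\geq3$, then $X$ has an invariant Finsler metric with symmetric norm whose horofunction boundary contains a copy of the Hilbert cube. In particular, in each dimension at least three there is a normed space whose horofunction compactification is not homeomorphic to a ball.
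\end{theorem}

The duality with $B^*$ was known for polyhedral normed spaces \cite{JS}, see also \cite{CKS}, for smooth norms, planar norms and certain sums of norms \cite{Sc}, and for the spaces with a Jordan structure studied in \cite{CCL,Le,LP}. Satake compactifications are known to be balls \cite{Ji}, and moment maps identify them with convex hulls of $K$-orbits \cite{BG,Kor}. The map $\Theta$ plays the role of the moment map in \cite{JS}: on the normed space, both are gradients of a smoothed support function. We rely on the work of Walsh \cite{Wa1}, who found the Busemann points of a normed space and proved the equivalence of (b) and (c) in that setting.

For polyhedral Finsler metrics the horofunctions of $X$ have been described in \cite{DRW,HSWW,KL}. As in those works, we use sequences in a Weyl chamber along which each simple root converges or tends to infinity, a technique taken from \cite{GJT}. In \cite{HSWW} such sequences are modified by means of a convexity lemma for almost geodesics, which is not available at non-Busemann points. Here we attach a convex set to each horofunction of $\fa$ and read off the relevant parabolic subgroup from that set.

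\section{Preliminaries}
This section collects the facts about horofunctions, convexity and symmetric spaces that we need.

\subsection{Horofunction compactifications}
Let $(M,d)$ be one of the Finsler spaces above, with basepoint $o$. In a normed space $d(x,y)=\|y-x\|$ and $o=0$. For $y\in M$ put
\[
h_y(x)=d(x,y)-d(o,y).
\]
The \emph{horofunction compactification} $\hc{M}$ is the closure of $\{h_y\colon y\in M\}$ under pointwise, or equivalently locally uniform, convergence. It is compact and metrisable, and $y\mapsto h_y$ identifies $M$ with a dense open subset, see \cite[Section 3.1]{HSWW}. The remaining points are the \emph{horofunctions}. They are the limits of sequences that leave every compact set, and they are unbounded below. Every $h\in\hc{M}$ satisfies $h(o)=0$ and $h(x)-h(x')\leq d(x,x')$.

An isometry $b$ acts on $\hc{M}$ by $(bh)(x)=h(b^{-1}x)-h(b^{-1}o)$, and this action is jointly continuous. We write $h\sim h'$ if $h-h'$ is bounded. This relation is invariant under isometries, and its classes are the \emph{strata}. The triangle inequality gives
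\begin{equation}\label{close}
\sup_{x\in M}|h_y(x)-h_{y'}(x)|\leq d(y,y')+d(y',y),
\end{equation}
so $M$ is a single stratum.

A sequence $(y_n)$ is an \emph{almost geodesic} if for each $\epsilon>0$ we have $d(o,y_m)+d(y_m,y_n)<d(o,y_n)+\epsilon$ for all sufficiently large $n\geq m$. A \emph{Busemann point} is a horofunction that is the limit of an almost geodesic \cite{AGW,Ri}. If $(y_n)$ is an almost geodesic converging to $h$, the \emph{detour cost} is
\[
H(h,h')=\lim_{n\to\infty}\big(d(o,y_n)+h'(y_n)\big).
\]
Two Busemann points lie in the same \emph{part} if $H(h,h')+H(h',h)<\infty$. The next lemma is known \cite{AGW,Wa2}; we recall the proof, since $d$ need not be symmetric.

\begin{lemma}\label{busemann}
A horofunction $h$ is a Busemann point if and only if there is a sequence $y_n\to h$ with $d(o,y_n)+h(y_n)\to0$. Two Busemann points lie in the same part if and only if they lie in the same stratum.
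\end{lemma}
\begin{proof}
We always have $d(o,y)+h(y)\geq0$. Letting $n\to\infty$ in the definition of an almost geodesic shows that $d(o,y_m)+h(y_m)\to0$. Conversely, a sequence as in the statement has a subsequence with $|h_{y_n}(y_m)-h(y_m)|\leq1/m$ for $n>m$, and this subsequence is an almost geodesic.

For an almost geodesic $y_n\to h$ and $x\in M$ we have
\[
h'(x)-h_{y_n}(x)\leq d(o,y_n)+h'(y_n)=(h'-h)(y_n)+o(1).
\]
Hence $H(h,h')=\sup(h'-h)$, which gives the second assertion.
\end{proof}

\subsection{Convex sets and normed spaces}
Let $V$ be a finite dimensional inner product space, identified with its dual, with Euclidean norm $|\cdot|$. For a non-empty compact convex set $E\subseteq V$ we write $\sigma_E(v)=\max_{\xi\in E}\ip{\xi}{v}$ and $V_E=\Span(E-E)$. The relative interior $\ri E$ contains the barycentre of $E$. By a \emph{face} of a closed convex set we mean a non-empty convex extreme subset, possibly the whole set. The relative interiors of the faces partition the set.

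For a Lipschitz convex function $g\colon V\to\R$ let $D(g)$ be the compact convex set determined by
\[
\sigma_{D(g)}(v)=\lim_{t\to\infty}g(-tv)/t .
\]
It is the closure of the domain of the Legendre transform of $x\mapsto g(-x)$, and
\begin{equation}\label{recession}
g(x-v)-g(x)\leq\sigma_{D(g)}(v)\quad\mbox{for all }x,v\in V,
\end{equation}
see \cite[Sections 8 and 13]{Ro}. The set $D(g)$ is unchanged by translations and by bounded perturbations of $g$, and it is equivariant under orthogonal maps. For a subspace $U$, the set $D(g|_U)$ is the orthogonal projection of $D(g)$ to $U$. If $0$ is an interior point of $D(g)$, then the sublevel sets of $g$ are bounded.

Now let $\|\cdot\|=\sigma_{B^*}$ be a norm on $V$. Every $g\in\hc{V}$ is Lipschitz and convex, with $D(g)\subseteq B^*$. We denote the translation action by $(\tau_vg)(x)=g(x-v)-g(-v)$, and note that $\tau_vg\sim g$. For $E$ as above and $p\in V$ put
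\[
g_{E,p}(x)=\sigma_E(p-x)-\sigma_E(p).
\]
Then $D(g_{E,p})=E$, and the functions $g_{B^*,p}$ are the points of $V$. The following holds for symmetric and non-symmetric norms alike.

\begin{theorem}[{Walsh \cite[Theorems 1.1 and 1.2]{Wa1}}]\label{walsh}
The Busemann points of $V$ are the functions $g_{E,p}$, where $E$ is a proper face of $B^*$ and $p\in V$. Every horofunction of $V$ is a Busemann point if and only if the set of faces of $B^*$ is closed in the Hausdorff metric.
\end{theorem}

\subsection{Symmetric spaces and invariant Finsler distances}
Let $\theta$ be the Cartan involution. Equip $\fp$ with an inner product that is the Killing form on $T_oX'$ and makes $\R^m$ orthogonal to $T_oX'$. We write $kv$ for $\Ad(k)v$. We regard the restricted roots as a subset $\Sigma$ of $\fa$, with positive roots $\Sigma^+$, simple roots $\Delta$, closed positive chamber $\fa^+$, reflections $s_\alpha$ and Weyl group $W$. Then $\fp$ is the orthogonal sum of $\fa$ and the spaces $\fp_\beta=\{Y-\theta Y\colon Y\in\fg_\beta\}$, $\beta\in\Sigma^+$.

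For $I\subseteq\Delta$ let $\fa^I=\Span I$, let $\fa_I$ be its orthogonal complement in $\fa$, let $\Sigma_I=\Sigma\cap\fa^I$, and let $W_I$ be generated by the $s_\alpha$ with $\alpha\in I$. Denote the centralisers of $\fa_I$ in $G$, $K$ and $\fp$ by $L_I$, $K_I$ and $\fp_I$. So $\fp_I$ is the sum of $\fa$ and the $\fp_\beta$ with $\beta\in\Sigma^+\cap\Sigma_I$. Let $\pi_I\colon\fp\to\fp_I$ be the orthogonal projection. Finally, $N_I$ is the group generated by the $\exp\fg_\beta$ with $\beta\in\Sigma^+\setminus\Sigma_I$, and $P_I=N_IL_I$. We use the following standard facts, see \cite{GJT,He}, \cite[Chapter VII]{Kn} and \cite[Section 1.2]{War}.
\begin{enumerate}[(S1)]
\item The $K$-orbit of $v\in\fp$ meets $\fa^+$ in a single point $\mu(v)$, which depends continuously on $v$. Each $K_I$-orbit in $\fp_I$ meets $\fa$ in a single $W_I$-orbit. The stabilisers of $\xi\in\fa^+$ in $K$ and $W$ are $K_J$ and $W_J$, where $J=\{\alpha\in\Delta\colon\ip{\alpha}{\xi}=0\}$.
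\item The map $(u,v)\in N_I\times\fp_I\mapsto ue^vo\in X$ is a diffeomorphism. The group $L_I=K_Ie^{\fa}K_I$ normalises $N_I$, and $P_I\cap K=K_I$.
\item Every subgroup of $G$ containing $P_\emptyset$ equals $P_J$ for a unique $J$. If $b\in G$ and $bP_Jb^{-1}=P_{J'}$, then $J=J'$ and $b\in P_J$.
\item For $S\subseteq\Delta$ let $G^S$ be the connected semisimple subgroup generated by the $\exp\fg_\beta$ with $\beta\in\Sigma_S$. Put $K^S=K\cap G^S$ and $\fp^S=\fp\cap\mathrm{Lie}(G^S)$. Then $X^S=G^So=e^{\fp^S}o$ is a symmetric space of non-compact type with maximal flat $e^{\fa^S}o$, and $K^S$ fixes only $0$ in $\fp^S$. If $J=S\cup T$ with $S\perp T$, then $\Sigma_J=\Sigma_S\cup\Sigma_T$, the subgroups $G^S$, $G^T$ and $e^{\fa_J}$ of $L_J$ commute with one another, and $K_J$ preserves each summand of $\fp_J=\fa_J\oplus\fp^S\oplus\fp^T$.
\end{enumerate}

Restriction to $\fa$ is a bijection between the $K$-invariant norms on $\fp$ and the $W$-invariant norms on $\fa$, see \cite{Pl} or \cite[Section 2.2]{HSWW}. By Kostant's convexity theorem \cite{Ko}, $\pi_\emptyset v$ lies in the convex hull of $W\mu(v)$, so that
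\begin{equation}\label{kostant}
\|\pi_\emptyset v\|\leq\|v\|\quad\mbox{for }v\in\fp.
\end{equation}
We need two well-known consequences, the second of which is an inequality of Lidskii type.

\begin{lemma}\label{lidskii}
For $a,a'\in\fa$ we have $d(e^ao,e^{a'}o)=\|a'-a\|$. For $v,w\in\fp$ we have
\[
\|\mu(w)-\mu(v)\|\leq\min\{\|w-v\|,\,d(e^vo,e^wo)\}.
\]
\end{lemma}
\begin{proof}
Define $\rho\colon X\to\fa$ by $\rho(ue^ao)=a$ for $u\in N_\emptyset$. Its derivative at $o$ is $\pi_\emptyset$, and $\rho(ue^ax)=a+\rho(x)$. By (\ref{kostant}), $\rho$ does not increase lengths, and the first assertion follows. In particular, Riemannian geodesics minimise Finsler length.

For the second assertion we may assume, by continuity, that $v$ and $w$ are regular. The singular vectors are the zeros of a polynomial. By analyticity, the segment from $v$ to $w$ and the Riemannian geodesic from $e^vo$ to $e^wo$ are therefore regular at all but finitely many times. Near a regular time they have the form $k(t)a(t)$ and $k(t)e^{a(t)}o$, respectively, with smooth $k(t)\in K$ and $a(t)\in\fa^+$. Put $Y=k^{-1}\dot k\in\fk$. Moving the velocities back by $k^{-1}$ and $(ke^a)^{-1}$ gives $\dot a+[Y,a]$ and the $\fp$-component of $\dot a+\Ad(e^{-a})Y$. Both have projection $\dot a$ to $\fa$. By (\ref{kostant}), $\|\dot a\|$ is at most the speed of the path, and integration completes the proof.
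\end{proof}

We use the first assertion to identify $\fa$ isometrically with the flat $e^{\fa}o$.

\section{Horofunctions of the symmetric space and its tangent space}
A $W_I$-invariant function $\phi$ on $\fa$ has a unique $K_I$-invariant extension $\phi_I$ to $\fp_I$, by (S1). Define functions on $\fp$ and $X$ by
\begin{equation}\label{models}
g^{I,\phi}(x)=\phi_I(\pi_Ix)\quad\mbox{and}\quad h^{I,\phi}(ue^vo)=\phi_I(v)\qquad(x\in\fp,\ u\in N_I,\ v\in\fp_I).
\end{equation}
Both are $K_I$-invariant and restrict to $\phi$ on $\fa$.

\begin{lemma}\label{limits}
Let $(z_n)$ be a sequence in $\fa_I$ with $\ip{\alpha}{z_n}\to\infty$ for all $\alpha\in\Delta\setminus I$, and suppose that $z_n\to\phi$ in $\hc{\fa}$. Then $\phi$ is $W_I$-invariant, $z_n\to g^{I,\phi}$ in $\hc{\fp}$, and $e^{z_n}o\to h^{I,\phi}$ in $\hc{X}$.
\end{lemma}
\begin{proof}
As $W_I$ fixes each $z_n$, it fixes $\phi$. If $v=ka\in\fp_I$ with $k\in K_I$ and $a\in\fa$, then $kz_n=z_n$, so
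\[
d(e^vo,e^{z_n}o)=\|z_n-a\|=\|z_n-v\|.
\]
This gives the required convergence on $\fp_I$ and on $e^{\fp_I}o$. Note that $\ip{\beta}{z_n}\to\infty$ for all $\beta\in\Sigma^+\setminus\Sigma_I$.

For $u\in N_I$ we have $e^{-z_n}u^{-1}e^{z_n}\to1$, so the distances between $u^{-1}e^{z_n}o$ and $e^{z_n}o$ tend to $0$. Hence
\[
d(ue^vo,e^{z_n}o)=d(e^vo,u^{-1}e^{z_n}o)=d(e^vo,e^{z_n}o)+o(1),
\]
which proves the assertion for $X$.

For $x\in\fp$ write $x-\pi_Ix=\sum_\beta(Y_\beta-\theta Y_\beta)$, where $\beta$ runs over $\Sigma^+\setminus\Sigma_I$ and $Y_\beta\in\fg_\beta$. Put
\[
Z_n=\sum_\beta\frac{Y_\beta+\theta Y_\beta}{\ip{\beta}{z_n}}\in\fk.
\]
Then $Z_n\to0$, while $[Z_n,z_n]=\pi_Ix-x$ does not depend on $n$. Therefore
\[
\Ad(e^{Z_n})(z_n-\pi_Ix)=z_n+\sum_{j\geq1}\frac{(\ad Z_n)^{j-1}(\pi_Ix-x)}{j!}-\Ad(e^{Z_n})\pi_Ix=z_n-x+o(1).
\]
Since the norm is $K$-invariant, $\|z_n-x\|=\|z_n-\pi_Ix\|+o(1)$, which proves the assertion for $\fp$.
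\end{proof}

Let $\cC$ be the closure of $\fa^+$ in $\hc{\fa}$, so that $\hc{\fa}=W\cC$. Following \cite{GJT}, we call a sequence $(y_n)$ in $\fa^+$ \emph{$I$-fundamental} if $\ip{\alpha}{y_n}$ converges for $\alpha\in I$ and tends to $\infty$ for $\alpha\in\Delta\setminus I$. Every sequence in $\fa^+$ has a fundamental subsequence. If an $I$-fundamental sequence converges to $\eta\in\cC$, then we can write
\begin{equation}\label{split}
y_n=c_n+z_n,\quad\mbox{where }c_n\in\fa^I,\quad z_n\in\fa_I,\quad c_n\to\bar c,\quad z_n\to\tau_{-\bar c}\,\eta,
\end{equation}
and Lemma \ref{limits} applies to $(z_n)$. The set $I$ and the vector $\bar c$ are not determined by $\eta$. We replace them by data that are. For $\eta\in\cC$ and $D=D(\eta)\subseteq\fa$ define
\[
J=\{\alpha\in\Delta\colon s_\alpha D=D\},\qquad T=\{\alpha\in\Delta\colon\alpha\perp D\}\subseteq J,\qquad S=J\setminus T.
\]
These sets depend only on the stratum of $\eta$.

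\begin{lemma}\label{normal}
For $\eta\in\cC$ the following hold.
\begin{enumerate}[(a)]
\item $S\perp T$, and $\ip{\alpha}{\xi}>0$ for all $\alpha\in\Delta\setminus J$ and $\xi\in\ri D$.
\item There is a unique $c\in\fa^S$ such that $\phi=\tau_{-c}\eta$ is $W_J$-invariant. It satisfies $\ip{\alpha}{c}\geq0$ for $\alpha\in S$. The function $\phi$ is constant along cosets of $\fa^T$, and its restriction to $\fa^S$ has bounded sublevel sets.
\item For every $I$-fundamental sequence converging to $\eta$ we have $S\subseteq I\subseteq J$ and, in the notation of (\ref{split}), $\bar c-c\in\fa^T$ and $z_n\to\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an $I$-fundamental sequence converging to $\eta$, and put $\psi=\tau_{-\bar c}\,\eta=\lim z_n$. Then $D(\psi)=D$. As $\psi$ is $W_I$-invariant, $I\subseteq J$.

Let $\alpha\in\Delta\setminus I$. The convex function $t\mapsto\|z_n-t\alpha\|$ is symmetric about $t_n=\ip{\alpha}{z_n}/|\alpha|^2$, so it is non-increasing on $(-\infty,t_n]$. Since $t_n\to\infty$, we get $\psi(t\alpha)\leq0$ for all $t>0$. Thus $\sigma_D(-\alpha)\leq0$, that is, $\ip{\alpha}{\cdot}\geq0$ on $D$. If $\alpha\in J$, then $s_\alpha D=D$ forces $\alpha\in T$; hence $S\subseteq I$. If $\alpha\notin J$, then $\ip{\alpha}{\cdot}$ does not vanish identically on $D$, so it is positive on $\ri D$.

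For $\alpha\in S$ there is $\xi\in D$ with $\ip{\alpha}{\xi}\neq0$, and then $\xi-s_\alpha\xi\in D-D$ is a non-zero multiple of $\alpha$. It follows that $\alpha\perp T$, which proves (a). It also follows that the projection of $D$ to $\fa^S$ has non-empty interior in $\fa^S$. This projection is $W_S$-invariant, so its barycentre is $0$, and $0$ is an interior point. Hence $\eta$ and $\psi$ have bounded sublevel sets on $\fa^S$.

By (\ref{recession}), $\psi$ is constant along cosets of $\fa^T$. It is therefore invariant under $W_T$ as well as $W_S$, and so under $W_J$. Let $c$ be the $\fa^S$-component of $\bar c\in\fa^S\oplus\fa^T$. Then $\tau_{-c}\eta=\psi$, and $\ip{\alpha}{c}=\lim\ip{\alpha}{y_n}\geq0$ for $\alpha\in S$.

It remains to prove uniqueness in (b), from which (c) then follows. Suppose that $c\in\fa^S$ and that $\tau_{-c}\eta$ is $W_J$-invariant. The non-empty bounded set $\{x\in\fa^S\colon\eta(x)\leq0\}$ is invariant under the maps $x\mapsto c+w(x-c)$, $w\in W_S$. Their only common fixed point in $\fa^S$ is $c$. So $c$ is the circumcentre of this set, and is determined by $\eta$.
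\end{proof}

We call $(J,S,T,c,\phi)$ the \emph{data} of $\eta$.

\begin{lemma}\label{reduction}
Let $\eta\in\cC$ have data $(J,S,T,c,\phi)$. Then $g^{J,\phi}$ is constant along cosets of $\fp^T$, and $h^{J,\phi}$ is constant on $G^T$-orbits. Moreover, $g^{I,\phi}=g^{J,\phi}$ and $h^{I,\phi}=h^{J,\phi}$ whenever $S\subseteq I\subseteq J$.
\end{lemma}
\begin{proof}
Let $z\in\fa_J$, $v\in\fp^S$ and $w\in\fp^T$. By (S4) we can move $v$ into $\fa^S$ using $K^S$, and $w$ into $\fa^T$ using $K^T$, without changing the other components. Since $\phi$ is constant along cosets of $\fa^T$, we find that $\phi_J(z+v+w)=\phi_J(z+v)$. This proves the first claim. For $b\in G^T$ and $u\in N_J$ we have $be^wo=e^{w'}o$ with $w'\in\fp^T$, and hence
\[
bue^{z+v+w}o=(bub^{-1})e^{z+v+w'}o,\quad\mbox{where }bub^{-1}\in N_J.
\]
This proves the second claim.

Now let $S\subseteq I\subseteq J$. Then $\phi_I=\phi_J$ on $\fp_I$, and each root in $\Sigma^+\setminus\Sigma_I$ lies outside $\Sigma_J$ or in $\Sigma_T$. So $g^{J,\phi}$ is constant along cosets of $\fp_I^\perp$, and $h^{J,\phi}$ is constant on $N_I$-orbits. As they agree with $g^{I,\phi}$ and $h^{I,\phi}$ on $\fp_I$ and $e^{\fp_I}o$, the result follows.
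\end{proof}

By the last three lemmas, $g^{J,\phi}\in\hc{\fp}$ and $h^{J,\phi}\in\hc{X}$ are limits of a sequence in $\fa$. We put
\[
g^\eta=\tau_c\,g^{J,\phi}\quad\mbox{and}\quad h^\eta=e^c\,h^{J,\phi}.
\]
Both functions restrict to $\eta$ on $\fa$. We can now describe the two compactifications.

\begin{theorem}\label{horofunctions}
If $(y_n)$ in $\fa^+$ converges to $\eta\in\cC$, then $y_n\to g^\eta$ in $\hc{\fp}$ and $e^{y_n}o\to h^\eta$ in $\hc{X}$. The maps
\[
(k,\eta)\in K\times\cC\mapsto kg^\eta\in\hc{\fp}\quad\mbox{and}\quad(k,\eta)\in K\times\cC\mapsto kh^\eta\in\hc{X}
\]
are continuous and surjective.
\end{theorem}
\begin{proof}
For the first assertion it suffices to treat an $I$-fundamental sequence, as every subsequence has a fundamental subsequence. By (\ref{split}) and Lemmas \ref{limits}--\ref{reduction},
\[
e^{y_n}o=e^{c_n}e^{z_n}o\to e^{\bar c}h^{I,\phi}=e^ce^{\bar c-c}h^{J,\phi}=h^\eta,
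\]
because $e^{\bar c-c}\in G^T$. In the same way $y_n\to\tau_{\bar c}\,g^{I,\phi}=g^\eta$.

It follows that restriction to $\fa$ is a continuous bijection from the closure of $e^{\fa^+}o$ in $\hc{X}$ onto $\cC$, with inverse $\eta\mapsto h^\eta$. By compactness the inverse is continuous. So $(k,\eta)\mapsto kh^\eta$ is continuous. Its image is compact and contains $X=Ke^{\fa^+}o$, and hence is all of $\hc{X}$. The argument for $\fp$ is identical.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first show that the two maps in Theorem \ref{horofunctions} have the same fibres.

\begin{proposition}\label{fibres}
Let $k\in K$ and $\eta,\eta'\in\cC$, and let $(J,S,T,c,\phi)$ be the data of $\eta$.
\begin{enumerate}[(a)]
\item Each of the relations $kg^\eta\sim g^{\eta'}$ and $kh^\eta\sim h^{\eta'}$ holds if and only if $\eta\sim\eta'$ and $k\in K_J$.
\item Each of the equalities $kg^\eta=g^{\eta'}$ and $kh^\eta=h^{\eta'}$ holds if and only if $\eta=\eta'$, $k\in K_J$ and $kc=c$.
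\end{enumerate}
\end{proposition}
\begin{proof}
We mark the data of $\eta'$ with primes. Recall that $h^{J,\phi}=\lim e^{z_n}o$ for a sequence $(z_n)$ in $\fa$. For $a\in\fa$ we have $e^ah^{J,\phi}=\lim e^{z_n+a}o$, so $e^ah^{J,\phi}\sim h^{J,\phi}$ by (\ref{close}). In particular, $h^\eta\sim h^{J,\phi}$. We also have $g^\eta\sim g^{J,\phi}$.

(a) Suppose that $\eta\sim\eta'$ and $k\in K_J$. Then $J=J'$ and $\phi\sim\phi'$, so (\ref{models}) gives $kh^\eta\sim h^{J,\phi}\sim h^{J,\phi'}\sim h^{\eta'}$, and likewise $kg^\eta\sim g^{\eta'}$. For the converse it is enough to show that each of the two relations implies $k\in K_J$. Indeed, we then get $g^\eta\sim g^{\eta'}$ or $h^\eta\sim h^{\eta'}$, and restriction to $\fa$ gives $\eta\sim\eta'$.

We start with $X$. Let $Q\leq G$ be the stabiliser of the stratum of $h^\eta$, which is the stratum of $h^{J,\phi}$. It contains $N_J$, $K_J$ and $e^{\fa}$, and hence $P_J$. By (S3), $Q=P_{J_1}$ for some $J_1\supseteq J$. For $\alpha\in J_1$, a representative of $s_\alpha$ in the normaliser $N_K(\fa)$ lies in $K_{J_1}\subseteq Q$. Restricting to $\fa$ gives $s_\alpha\eta\sim\eta$, so $s_\alpha D(\eta)=D(\eta)$ and $\alpha\in J$. Thus $Q=P_J$. If $kh^\eta\sim h^{\eta'}$, then $kP_Jk^{-1}=P_{J'}$, and so $k\in P_J\cap K=K_J$ by (S3) and (S2).

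For $\fp$, let $\zeta$ be the barycentre of $D(g^\eta)=D(g^{J,\phi})$. This set is $K_J$-invariant, and it lies in $\fp_J$ since $g^{J,\phi}$ vanishes on $\fp_J^\perp$. So $\zeta$ is a $K_J$-fixed vector in $\fp_J$, and $\zeta\in\fa_J$ by (S1). The projection $\pi_\emptyset$ maps $D(g^\eta)$ onto $D(\eta)$, and hence $\zeta=\pi_\emptyset\zeta\in\ri D(\eta)$. By Lemma \ref{normal}(a), $\zeta$ lies in $\fa^+$ and has stabiliser $K_J$. If $kg^\eta\sim g^{\eta'}$, then $k\zeta=\zeta'$. Both $\zeta$ and $\zeta'$ lie in $\fa^+$, so $\zeta=\zeta'$ and $k\in K_J$.

(b) For $k\in K_J$ we have $kc\in\fp^S$ and
\begin{equation}\label{rotate}
kg^\eta=\tau_{kc}\,g^{J,\phi},\qquad kh^\eta=e^{kc}h^{J,\phi}.
\end{equation}
So the stated conditions imply both equalities.

Conversely, suppose that $kh^\eta=h^{\eta'}$. By (a) we have $k\in K_J$ and $\eta\sim\eta'$, so $J=J'$ and $S=S'$. The restriction of $h^{J,\phi}$ to $X^S$ is $K^S$-invariant, and its sublevel sets are bounded by Lemma \ref{normal}(b). A non-empty bounded subset of $X^S$ has a unique Riemannian circumcentre \cite[Proposition II.2.7]{BH}. For a non-empty sublevel set this point is fixed by $K^S$, so it is $o$. By (\ref{rotate}), the set $\{x\in X^S\colon(kh^\eta)(x)\leq0\}$, which contains $o$, has circumcentre $e^{kc}o$. Applying the same argument to $h^{\eta'}$ shows that its circumcentre is $e^{c'}o$. Thus $kc=c'$. If instead $kg^\eta=g^{\eta'}$, we reach the same conclusion using Euclidean circumcentres in $\fp^S$.

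By (S1), $c$ and $c'$ lie in the same $W_J$-orbit, which is a $W_S$-orbit. Both have non-negative inner product with every root in $S$, so $c=c'$. Hence $kc=c$. Now (\ref{rotate}) gives $h^\eta=h^{\eta'}$, respectively $g^\eta=g^{\eta'}$, and restriction to $\fa$ gives $\eta=\eta'$.
\end{proof}

\begin{definition}\label{extension}
The \emph{exponential map} $\exp_o\colon\hc{\fp}\to\hc{X}$ is given by $\exp_o(kg^\eta)=kh^\eta$ for $k\in K$ and $\eta\in\cC$. In terms of the functions (\ref{models}),
\[
\exp_o(k\,\tau_c\,g^{J,\phi})=k\,e^c\,h^{J,\phi}.
\]
\end{definition}

By Theorem \ref{horofunctions} and Proposition \ref{fibres}(b), this is a well-defined bijection. Taking $\eta=a\in\fa^+$ shows that it sends $ka$ to $e^{ka}o$, so it extends the usual exponential map. Before turning to Busemann points we treat the closure of a flat.

\begin{proof}[Proof of Corollary \ref{flat}]
By Theorem \ref{horofunctions}, the closure of the flat in $\hc{X}$ consists of the functions $kh^\eta$ with $k\in N_K(\fa)$ and $\eta\in\cC$. If $k$ represents $w\in W$, then $kh^\eta$ restricts to $w\eta$. So restriction is a continuous surjection onto $\hc{\fa}$. To see that it is injective, it suffices to show that $w\eta=\eta'$, with $\eta,\eta'\in\cC$, implies $kh^\eta=h^{\eta'}$.

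The barycentre $\xi$ of $D(\eta)$ is fixed by $W_J$. By Lemma \ref{normal}(a) it lies in $\fa^+$ and has stabiliser $W_J$. As $w\xi=\xi'\in\fa^+$, we get $w\in W_J$ and $k\in K_J$. Hence $D(\eta')=wD(\eta)=D(\eta)$ and $\eta'=\tau_{wc}\phi$. The uniqueness in Lemma \ref{normal}(b) gives $c'=wc$. As in the previous proof, it follows that $c'=c$. Thus $kc=c$ and $\eta'=\eta$, and Proposition \ref{fibres}(b) applies. The same argument works for $\fp$.
\end{proof}

\begin{lemma}\label{buspoints}
For $\eta\in\cC\setminus\fa^+$, if one of $\eta$, $g^\eta$ and $h^\eta$ is a Busemann point, then so are the other two.
\end{lemma}
\begin{proof}
An almost geodesic in $\fa$ converging to $\eta$ is also an almost geodesic in $\fp$ and in $X$. By Corollary \ref{flat} it converges there to $g^\eta$ and $h^\eta$.

Conversely, suppose that $h^\eta$ is a Busemann point. By Lemma \ref{busemann} there are points $x_n=k_ne^{a_n}o\to h^\eta$, with $k_n\in K$ and $a_n\in\fa^+$, such that $\|a_n\|+h^\eta(x_n)\to0$. Passing to a subsequence, we may assume that $k_n\to k$ and $a_n\to\eta'\in\cC$. Then $kh^{\eta'}=h^\eta$, so $\eta'=\eta$ by Proposition \ref{fibres}(b). For $y\in\fa^+$, Lemma \ref{lidskii} gives
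\[
d(x_n,e^yo)-d(o,e^yo)\geq\|y-a_n\|-\|y\|.
\]
Letting $y\to\eta$ we obtain $h^\eta(x_n)\geq\eta(a_n)$. Thus
\[
0\leq\|a_n\|+\eta(a_n)\leq\|a_n\|+h^\eta(x_n)\to0,
\]
and $\eta$ is a Busemann point by Lemma \ref{busemann}. If $g^\eta$ is a Busemann point, we argue in the same way with the other inequality in Lemma \ref{lidskii}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two maps in Theorem \ref{horofunctions} are continuous surjections between compact Hausdorff spaces, and hence quotient maps. They have the same fibres by Proposition \ref{fibres}(b). So the induced bijection $\exp_o$ is a homeomorphism, and it is $K$-equivariant by definition. Proposition \ref{fibres}(a) shows that $g\sim g'$ if and only if $\exp_o(g)\sim\exp_o(g')$. Since $K$ acts by isometries, Lemma \ref{buspoints} shows that $g$ is a Busemann point if and only if $\exp_o(g)$ is. The assertion about parts now follows from Lemma \ref{busemann}.
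\end{proof}

\section{Normed space horofunctions and the dual ball}
In this section $V$ is a finite dimensional normed space with dual unit ball $B^*$ and an auxiliary inner product. Let $\gamma$ be the standard Gaussian measure on $V$, and for Lipschitz functions $g$ put
\[
\Theta(g)=-\int_Vg(x)\,x\,\mathrm{d}\gamma(x)\in V.
\]
By dominated convergence, $\Theta$ is continuous on $\hc{V}$. The point $\Theta(g_{E,0})$ is the classical Steiner point of $E$.

\begin{lemma}\label{steiner}
Let $E\subseteq V$ be non-empty, compact and convex. Then $\Theta$ maps $\{g_{E,p}\colon p\in V\}$ bijectively onto $\ri E$.
\end{lemma}
\begin{proof}
The function $g_{E,p}$ depends only on the projection of $p$ to $V_E$, so we may restrict to $p\in V_E$. Define $m(p)=\int\sigma_E(p-x)\,\mathrm{d}\gamma(x)$ for $p\in V$. This function is smooth and convex, and $m-\sigma_E$ is bounded. Differentiating the Gaussian density and using $\int x\,\mathrm{d}\gamma=0$ gives $\nabla m(p)=\Theta(g_{E,p})$. As $\sigma_E$ is subadditive,
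\begin{equation}\label{gradient}
\ip{\nabla m(p)}{v}\leq m(p+v)-m(p)\leq\sigma_E(v)\quad\mbox{for all }v\in V,
\end{equation}
so $\nabla m(p)\in E$.

Let $0\neq v\in V_E$. The continuous function $x\mapsto\sigma_E(x+v)+\sigma_E(x-v)-2\sigma_E(x)$ is non-negative, and it is positive at $0$. Since $\gamma$ has full support, $m(p+v)+m(p-v)>2m(p)$ for all $p$. So $m$ is strictly convex on $V_E$, and $\nabla m$ is injective on $V_E$. Moreover, the first inequality in (\ref{gradient}) is strict for every such $v$, which shows that $\nabla m(p)\in\ri E$.

Finally, let $\xi\in\ri E$. Then $\sigma_E-\ip{\xi}{\cdot}$ tends to infinity on $V_E$, and hence so does $m-\ip{\xi}{\cdot}$. At a point $p\in V_E$ where the latter is minimal, $\nabla m(p)-\xi$ is orthogonal to $V_E$. It also lies in $E-E\subseteq V_E$, so $\nabla m(p)=\xi$.
\end{proof}

Together with Theorem \ref{walsh} this gives a statement valid for every norm.

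\begin{proposition}\label{theta}
The map $\Theta\colon\hc{V}\to B^*$ is a continuous surjection. Its restriction to the union of $V$ and the Busemann points is a bijection onto $B^*$. It maps $V$ onto the interior of $B^*$, and each part onto the relative interior of a proper face.
\end{proposition}
\begin{proof}
We have $g_{E,p}\sim g_{E',p'}$ if and only if $E=E'$. By Theorem \ref{walsh} and Lemma \ref{busemann}, the sets $\{g_{E,p}\colon p\in V\}$, for $E$ a face of $B^*$, are therefore $V$ and the parts. Now apply Lemma \ref{steiner}. The inclusion $\Theta(\hc{V})\subseteq B^*$ follows by continuity.
\end{proof}

We next show that if $\Theta$ is not a homeomorphism, then no other homeomorphism takes strata to faces. For a closed convex set $C$ and $x\in C$, let $F(x,C)$ be the face with $x$ in its relative interior. It contains every convex subset of $C$ that has $x$ in its relative interior. The \emph{$j$-skeleton} of $C$ is
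\[
\sk_jC=\{x\in C\colon\dim F(x,C)\leq j\},\qquad\sk_{-1}C=\emptyset.
\]
Closed skeleta appear in the theory of stable convex sets \cite{Pa}, and the next lemma is close to an argument in \cite[Section 4]{Wa1}. Closed sets converge in the sense of Painlev\'e and Kuratowski; for subsets of a fixed compact set this is Hausdorff convergence.

\begin{lemma}\label{skeleton}
Suppose that closed convex sets $C_n$ converge to $C$, and let $x\in\sk_jC$. Then, along a subsequence, there are $x_n\in\sk_jC_n$ with $x_n\to x$.
\end{lemma}
\begin{proof}
Let $i$ be the least integer such that, along some subsequence, there are $x_n\in C_n$ with $x_n\to x$ and $\dim F(x_n,C_n)=i$. The relative boundary of $F(x_n,C_n)$ lies in $\sk_{i-1}C_n$. By the minimality of $i$, there is $\epsilon>0$ such that this relative boundary has no point within distance $\epsilon$ of $x_n$ for large $n$. So $C_n$ contains an $i$-dimensional Euclidean ball with centre $x_n$ and radius $\epsilon$. Passing to a further subsequence and taking the limit, we find that $C$ contains such a ball with centre $x$. Hence $i\leq\dim F(x,C)\leq j$.
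\end{proof}

\begin{lemma}\label{closedfaces}
If all skeleta of $B^*$ are closed, then the set of faces of $B^*$ is closed.
\end{lemma}
\begin{proof}
Let $E_n$ be faces converging to a compact convex set $C$ of dimension $j$. As $\sk_iE_n\subseteq\sk_iB^*$, Lemma \ref{skeleton} gives $\sk_iC\subseteq\sk_iB^*$ for all $i$. Take $\xi\in\ri C$ and put $E=F(\xi,B^*)$. Then $C\subseteq E$, and $\dim E=j$ because $\xi\in\sk_jB^*$. The relative boundary of $C$ lies in $\sk_{j-1}B^*$, so it does not meet $\ri E$. Since $\ri E$ is connected, $\ri E\subseteq C$, and hence $C=E$.
\end{proof}

\begin{lemma}\label{affine}
Let $g\in\hc{V}$, $D=D(g)$ and $j=\dim D$. If $\sk_{j-1}B^*$ is closed, then $g=g_{D,p}$ for some $p\in V$.
\end{lemma}
\begin{proof}
Choose $y_n\to g$. Let $f_n$ and $f$ be the Legendre transforms of $x\mapsto\|y_n+x\|-\|y_n\|$ and $x\mapsto g(-x)$. Then $f_n(\xi)=\|y_n\|-\ip{\xi}{y_n}$ on $B^*$, and $f_n=\infty$ elsewhere. Pointwise convergence of finite convex functions implies convergence of their epigraphs, and the Legendre transform is continuous for this convergence \cite[Theorems 7.17 and 11.34]{RW}. So the epigraphs $C_n$ of $f_n$ converge to the epigraph $C$ of $f$. As $f_n$ is affine on $B^*$, the projection $V\times\R\to V$ maps $\sk_{j-1}C_n$ into $\sk_{j-1}B^*$.

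Let $\xi\in\ri D$. Since $D\subseteq B^*$ has dimension $j$, the point $\xi$ lies outside the closed set $\sk_{j-1}B^*$. Lemma \ref{skeleton} then shows that $(\xi,f(\xi))\notin\sk_{j-1}C$. So $C$ contains a $j$-dimensional ball with centre $(\xi,f(\xi))$. This ball contains no vertical segment, as its centre is the lowest point of $C$ above $\xi$. It is therefore the graph of an affine function $\ell$ over a neighbourhood of $\xi$ in $D$. There we have $f\leq\ell$, with equality at $\xi$, and convexity gives $f=\ell$ near $\xi$.

Thus $f$ is locally affine on $\ri D$, and so $f=t-\ip{\cdot}{p}$ on $\ri D$ for some $t\in\R$ and $p\in V$. By Legendre duality,
\[
g(x)=\sup_{\xi\in\ri D}\big(-\ip{\xi}{x}-f(\xi)\big)=\sigma_D(p-x)-t,
\]
and $g(0)=0$ gives $t=\sigma_D(p)$.
\end{proof}

\begin{theorem}\label{normed}
For a finite dimensional normed space $V$ the following are equivalent.
\begin{enumerate}[(a)]
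\item There is a homeomorphism $\Psi\colon\hc{V}\to B^*$ that maps each stratum onto the relative interior of a face.
\item Every horofunction of $V$ is a Busemann point.
\item The set of faces of $B^*$ is closed.
\end{enumerate}
In this case one can take $\Psi=\Theta$.
\end{theorem}
\begin{proof}
By Theorem \ref{walsh}, (b) and (c) are equivalent. If (b) holds, then the strata are $V$ and the parts. By Proposition \ref{theta}, $\Theta$ is then a continuous bijection between compact Hausdorff spaces, and it has the property in (a).

It remains to derive (c) from (a). We first note that, for $g\in\hc{V}$ and $D=D(g)$,
\begin{equation}\label{stabiliser}
\{v\in V\colon\tau_vg=g\}=V_D^\perp.
\end{equation}
Indeed, $v\in V_D^\perp$ means that $\sigma_D(-v)=-\sigma_D(v)$. In that case (\ref{recession}), applied to $\pm v$, shows that $g(x-v)-g(x)$ is constant, so $\tau_vg=g$. Conversely, if $\tau_vg=g$, then $g(-lv)=lg(-v)$ for all $l\in\mathbb{Z}$, and so $\sigma_D(-v)=-\sigma_D(v)$.

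By (\ref{stabiliser}), the set
\[
Z_j=\{g\in\hc{V}\colon\dim D(g)\leq j\}
\]
consists of the points fixed by a subspace of codimension at most $j$. As Grassmannians are compact and the translation action is continuous, $Z_j$ is compact.

We prove by induction on $j\geq0$ that $\sk_jB^*$ is closed. Assume that $\sk_iB^*$ is closed for all $i<j$. Let $\mathcal{S}$ be a stratum, let $g\in\mathcal{S}$ and $D=D(g)$, and let $E$ be the face with $\Psi(\mathcal{S})=\ri E$. By (\ref{stabiliser}), $v\mapsto\Psi(\tau_vg)$ is a continuous injection of $V_D$ into $\ri E$. Invariance of domain gives $\dim E\geq\dim D$. If $\dim D\leq j$, then Lemma \ref{affine} shows that $\mathcal{S}\subseteq\{g_{D,p}\colon p\in V\}$. In that case $\Theta\circ\Psi^{-1}$ is a continuous injection of $\ri E$ into $\ri D$ by Lemma \ref{steiner}, and so $\dim E=\dim D$.

We conclude that $\dim E\leq j$ if and only if $\dim D\leq j$. Since $\Psi$ is surjective, this says that $\sk_jB^*=\Psi(Z_j)$, which is compact. This completes the induction, and (c) follows from Lemma \ref{closedfaces}.
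\end{proof}

\section{Proofs of Theorems \ref{duality} and \ref{rank}}
\begin{proof}[Proof of Theorem \ref{duality}]
By Theorem \ref{main}, conditions (a) and (b) for $X$ are equivalent to conditions (a) and (b) of Theorem \ref{normed} for $V=\fp$. So they are equivalent to each other, and when they hold $\Theta\circ\exp_o^{-1}$ is a homeomorphism as in (a). The strata in the boundary are then the parts, by Lemma \ref{busemann}. As $\hc{\fa}=W\cC$, Theorem \ref{horofunctions} and Lemma \ref{buspoints} show that (b) holds if and only if every horofunction of $\fa$ is a Busemann point. By Theorem \ref{walsh} this is equivalent to (c).
\end{proof}

For Theorem \ref{rank} we build a dual ball containing a sequence of arcs that converge to a segment. Each arc is a flattened copy of the graph of a prescribed convex function, and the flattening is undone by moving far enough in a suitable direction.

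\begin{proposition}\label{cube}
Let $V$ be an inner product space of finite dimension at least $3$, and let $\Gamma$ be a finite group of orthogonal maps containing $-1$. Then $V$ has a $\Gamma$-invariant norm whose horofunction boundary contains a Hilbert cube.
\end{proposition}
\begin{proof}
Choose orthonormal vectors $e,e_1,e_2$ such that no element of $\Gamma\setminus\{1\}$ fixes $e$. Take $0<\epsilon\leq1/4$ with $\ip{we}{e}\leq1-4\epsilon$ for all $w\in\Gamma\setminus\{1\}$. Let $\mathcal{Q}\subseteq C[-1,1]$ be the set of functions
\[
f(t)=\sum_{j\geq1}2^{-j}b_jt^{2j},\quad\mbox{where }(b_j)\in[0,1]^{\mathbb{N}}.
\]
The map $(b_j)\mapsto f$ is continuous and injective, so $\mathcal{Q}$ is a Hilbert cube. Each $f\in\mathcal{Q}$ is convex, with $0=f(0)\leq f\leq1$. Fix a sequence $(f_n)_{n\geq1}$ in $\mathcal{Q}$ such that every element of $\mathcal{Q}$ is the limit of a subsequence.

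Put $s_n=\epsilon2^{-n}$, $\lambda_n=\epsilon8^{-n}$ and
\[
\xi_n(t)=\big(1-s_n^2-\lambda_nf_n(t)\big)e+s_ne_1+\epsilon te_2\quad\mbox{for }t\in[-1,1].
\]
Note that $|\xi_n(t)-e|\leq2\epsilon$. Define a $\Gamma$-invariant norm by
\begin{equation}\label{norm}
\|v\|=\max\Big\{\tfrac12|v|,\ \sup\{\ip{w\xi_m(t)}{v}\colon w\in\Gamma,\ m\geq1,\ t\in[-1,1]\}\Big\}.
\end{equation}
Let $y_n=(e+2s_ne_1)/\lambda_n$ and $R_n=(1+s_n^2)/\lambda_n$. Direct computation gives
\[
\ip{\xi_m(t)}{y_n}=R_n-\frac{(s_m-s_n)^2+\lambda_mf_m(t)}{\lambda_n}.
\]
For $m=n$ this equals $R_n-f_n(t)$. For $m\neq n$ it is at most $R_n-\epsilon2^{n-2}$, because $|s_m-s_n|\geq s_n/2$. Furthermore, uniformly in $m$, $t$ and $w\neq1$,
\[
\ip{w\xi_m(t)}{y_n}\leq\frac{1-2\epsilon+o(1)}{\lambda_n}\quad\mbox{and}\quad\tfrac12|y_n|=\frac{\frac12+o(1)}{\lambda_n}.
\]
So at $v=y_n$, all terms in (\ref{norm}) other than those with $w=1$ and $m=n$ fall short of $R_n$ by an amount that tends uniformly to infinity. The terms are uniformly Lipschitz in $v$. Hence, for each fixed $x\in V$ and all large $n$,
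\[
\|y_n-x\|=R_n+\max_{|t|\leq1}\big(-\ip{\xi_n(t)}{x}-f_n(t)\big).
\]
In particular, $\|y_n\|=R_n$ for large $n$, and $R_n\to\infty$.

Along a subsequence with $f_n\to f$, the points $y_n$ therefore converge to the horofunction
\[
\eta_f(x)=-\ip{e}{x}+\max_{|t|\leq1}\big(-\epsilon t\ip{e_2}{x}-f(t)\big).
\]
The map $f\in\mathcal{Q}\mapsto\eta_f$ is continuous. It is injective, since $s\mapsto\eta_f(-se_2/\epsilon)$ is the Legendre transform of the continuous convex function $f$. As $\mathcal{Q}$ is compact, it is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
In dimension at most two the set of faces of a convex body is closed \cite[Section 5]{Wa1}, so condition (c) of Theorem \ref{duality} holds. If $\dim\fa\geq3$, apply Proposition \ref{cube} with $V=\fa$ and $\Gamma=\{\pm w\colon w\in W\}$. The resulting norm extends to a symmetric $K$-invariant norm on $\fp$. By Corollary \ref{flat}, the horofunction boundary of $\fa$ embeds in that of $X$, which therefore contains a Hilbert cube. The last assertion is the case $X=\R^m$, as a finite dimensional ball contains no Hilbert cube.
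\end{proof}

\section{Final remarks}
Theorem \ref{main} holds even when the duality with $B^*$ fails, and such a failure already occurs for simple norms. Walsh \cite[Section 5]{Wa1} showed that the faces of the dual ball of
\[
\|(x,y,z)\|=\max\big\{|x|+|z|,\sqrt{x^2+y^2}\big\}
\]
do not form a closed set. This norm is invariant under sign changes of the coordinates, so it defines an invariant Finsler metric on the product of three hyperbolic planes. By Theorem \ref{duality}, neither this space nor $(\R^3,\|\cdot\|)$ admits a homeomorphism from its horofunction compactification onto the dual ball taking strata to relative interiors of faces.

Theorem \ref{duality} concerns homeomorphisms that respect the strata. If the strata are ignored, condition (c) is still sufficient for $\hc{X}$ to be a closed ball, and Theorem \ref{rank} shows that some condition is needed. We have not characterised the norms for which $\hc{X}$ is a ball in this weaker sense. By Theorem \ref{main}, that question reduces to the corresponding one for the normed space $\fp$.

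\end{document}
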